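\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem*{thm*}{Theorem}
\newtheorem*{rmq}{\textit{Remark}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{\textit{Remark}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{A Global Torelli Theorem for Double Veronese Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The del Pezzo threefolds of degree $1$, or double Veronese cones, are the smooth sextics in $\bP(1,1,1,2,3)$. Their intermediate Jacobians have dimension $21$ and carry a canonical symmetric theta divisor. We show that this divisor always has multiplicity $7$ at the origin, with a symmetric determinant as tangent cone, and that it determines the threefold. In particular the period map to the quotient of Siegel space by the monodromy group is injective. So far this was only known generically.

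\noindent MSC Class: 14C34; 14J45; 14K25
\end{abstract}

\maketitle

\section*{Introduction}

Three families of del Pezzo threefolds have an intermediate Jacobian that does not come from a curve. For cubic threefolds the global Torelli theorem is due to H.~Clemens and P.~Griffiths \cite{CG}. By work of D.~Mumford and A.~Beauville \cite{Be82}, the cubic is the tangent cone to the theta divisor at its only singular point. For quartic double solids the theorem is due to C.~Voisin \cite{Vo} and O.~Debarre \cite{De}. The third family consists of the \textbf{\emph{double Veronese cones}}
\[
 w^2=z^3+a(x_0,x_1,x_2)\,z+b(x_0,x_1,x_2)\quad\text{in }\bP(1,1,1,2,3),
\]
with $a$ a quartic and $b$ a sextic.

Much less is known here. A.~Tikhomirov \cite{Ti} studied the surface of lines and its Abel--Jacobi map. The generic Torelli theorem goes back to M.-H.~Saito \cite{Sa}; see also \cite{DT}. It is proved by infinitesimal methods, which do not allow one to compare two given threefolds. X.~Lin, J.~Rennemo and S.~Zhang \cite{LRZ} proved a categorical Torelli theorem for all smooth members, and pointed out that a classical counterpart is missing from the literature. In this note we prove a Torelli theorem which requires no genericity assumption.

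\subsection*{1}
As for hypersurfaces of odd degree and odd dimension \cite{Be86}, the monodromy group $\Gamma$ of our family preserves more than the intersection form. It also preserves a quadratic refinement $q:H_3(X,\bZ)\to\bZ/2$, the one with value $1$ on all vanishing cycles (Proposition~\ref{prop:q}). This singles out a symmetric theta divisor $\Theta_X$ on the intermediate Jacobian $J(X)$.

\begin{thm*}[=Theorem~\ref{thm:torelli} and Corollary~\ref{cor:period}]
Let $X$ and $X'$ be smooth double Veronese cones. Every isomorphism of abelian varieties $J(X)\to J(X')$ which carries $\Theta_X$ to $\Theta_{X'}$ is induced by a unique isomorphism $X\to X'$. In particular the period map, with values in the quotient of Siegel space $\mathfrak H_{21}$ by $\Gamma$, is injective on isomorphism classes.
\end{thm*}

\begin{rmq}
The form $q$ is part of the data. We do not prove that every $X$ is determined by $J(X)$ and the mere class of its polarization. Remark~\ref{rmk:ppav} explains what that would require.
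\end{rmq}

\subsection*{2}
The threefold is recovered from the germ of $\Theta_X$ at the origin. The degree $2$ part of the Jacobian ring of $X$ has dimension $7$, and its degree $4$ part is $H^{2,1}(X)$. Hence a tangent vector $u$ to $J(X)$ defines a symmetric $7\times7$ matrix $Q_a(u)$, given by $(s,s')\mapsto u(ss')$.

\begin{thm*}[=Theorem~\ref{thm:cone}]
For every smooth double Veronese cone $X$, the divisor $\Theta_X$ has multiplicity $7$ at the origin, with tangent cone $\det Q_a=0$.
\end{thm*}

The tangent cone determines the quartic $a$ but does not involve $b$. The sextic appears, linearly, among the terms of degree $9$ of the theta function.

\subsection*{3}
We use no parametrization of $\Theta_X$ by cycles. Instead we divide the theta function by an eighth root of the discriminant and a square root of a period determinant. Its first Taylor coefficients then become polynomials in $(a,b)$ of computable weight (\S~\ref{sec:sigma}). Many of them must vanish, since their weight is negative.

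This normalization imitates Klein's sigma functions of curves \cite{BEL,KS}. The translation of modular forms into covariants is also familiar for curves; see for instance \cite{CFG}.

\subsection*{4}
The weights do not tell us that the remaining coefficients are non-zero. We prove this in \S~\ref{sec:deg} with two degenerations. In the first, the threefold acquires three singular points and the abelian part of the limit is a product of three intermediate Jacobians of cubic threefolds. In the second, which is modelled on a degeneration of double solids due to Clemens \cite{Cl}, it is the Jacobian of a curve of genus $19$.

\subsection*{Conventions and Notation}
{\small
\begin{itemize}
\item We work over $\bC$, and $\varepsilon$ is a primitive cube root of unity.
\item $\bP=\bP(1,1,1,2,3)$ has coordinates $x=(x_0,x_1,x_2),z,w$, and $\Omega$ is the contraction of $dx\,dz\,dw$ with the weighted Euler field.
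\item $S_k$ is the space of forms of degree $k$ in $x$. We put $R_2=S_2\oplus\bC z$, $R_4=S_4\oplus zS_2$ and $T=R_4^*$. Accordingly $u\in T$ is written $u=(u',u'')$.
\item A quadratic refinement of an alternating form on a lattice is a $\bZ/2$-valued function with $q(v+v')=q(v)+q(v')+v\cdot v'$.
\end{itemize}}

\section{Sextics in $\bP(1,1,1,2,3)$}

\subsection{Normal forms}
For $g=(a,b)$ in $\bA=S_4\times S_6$ put $F_g=z^3+az+b-w^2$ and $X_g=\{F_g=0\}\subset\bP$. Let $U\subset\bA$ be the locus where $X_g$ is smooth. Every del Pezzo threefold of degree $1$ is of the form $X_g$ with $g\in U$ \cite[Thm.~3.2.5]{IP}.

A matrix $\gamma\in\GL_3$ gives an isomorphism
\[
 i_\gamma:X_{g\circ\gamma}\to X_g,\qquad (x,z,w)\mapsto(\gamma x,z,w).
\]
All isomorphisms between smooth members are of this form. Indeed, an isomorphism preserves $\cO(1)$, so it is induced by a graded substitution, and this substitution has to preserve the normal form. For $s\in\bC^*$ we write $sg=(s^4a,s^6b)$. The \textbf{\emph{weight}} of a function on $\bA$ refers to this action.

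In degree $4$ the Jacobian ideal of $F_g$ is spanned by $3z^2+a$ and the $wx_i$, so $R_4$ is a complement. By the residue calculus \cite{Gr,St,Do}, for $g\in U$ we have $H^{3,0}(X_g)=0$ and an isomorphism
\[
 R_4\to H^{2,1}(X_g),\qquad e\mapsto\omega_e=\Res\,(e\,\Omega/F_g^2).
\]
Thus $J(X_g)=T/H_3(X_g,\bZ)$, of dimension $15+6=21$. We have
\begin{equation}\label{eq:pull}
 i_\gamma^*\,\omega_e=\det(\gamma)\,\omega_{e\circ\gamma}.
\end{equation}
In particular a scalar $s$ acts by $s^7$ on $S_4$ and by $s^5$ on $zS_2$.

\subsection{The discriminant}
A singular point of $X_g$ has $w=0$ and $x\neq0$. So it is a point $p=(x,z)$ of the total space of $\cO_{\bP^2}(2)$ at which
\begin{equation}\label{eq:sing}
 3z^2+a=0,\qquad z\,\partial a/\partial x_i+\partial b/\partial x_i=0\quad(i=0,1,2).
\end{equation}
Conversely, by Euler's relation every such point is singular. For fixed $p$ these are four independent linear conditions on $g$. Hence the pairs $(g,p)$ satisfying \eqref{eq:sing} form a smooth irreducible variety $I$ of dimension $\dim\bA-1$.

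\begin{lemma}\label{lem:disc}
The complement $D=\bA\setminus U$ is an irreducible hypersurface. Its general member has exactly one singular point, an ordinary node. The reduced equation $\Delta$ of $D$ has weight $900$.
\end{lemma}

\begin{proof}
For general $(g,p)\in I$ we have $z(p)\ne0$, and the second derivatives of $b$ at $p$ are general. So $p$ is a node. A second singular point must lie over another point of $\bP^2$, since a cubic in $z$ has at most one multiple root. It would impose four more independent conditions while depending on three parameters. So $I\to D$ is birational.

Now take general forms $a,b$ of bidegrees $(4,4)$ and $(6,6)$ on $\bP^1\times\bP^2$. Substituting them in $\Delta$ gives a binary form whose degree is the weight of $\Delta$. By Bertini's theorem its zeros are simple, and they correspond bijectively to the solutions of \eqref{eq:sing}, which are simple as well. These solutions are the common zeros of three sections of $\cO(6,5)$ on a double cover of $\bP^1\times\bP^2$. Their number is $2\cdot3\cdot6\cdot5^2=900$.
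\end{proof}

It follows that the vanishing cycles in $H_3(X_g,\bZ)$ form a single $\Gamma$-orbit up to sign.

\subsection{Monodromy and the quadratic form}
The following observation will be used three times.

\begin{lemma}\label{lem:rho}
Let $\rho$ be an automorphism of a lattice which preserves an alternating form and a quadratic refinement $q$. If $v+\rho v+\rho^2v=0$, then $q(v)\equiv v\cdot\rho v \bmod 2$.
\end{lemma}

\begin{proof}
We have $q(v)=q(\rho^2v)=q(v+\rho v)=2q(v)+v\cdot\rho v$.
\end{proof}

\begin{proposition}\label{prop:q}
For $g\in U$ the vanishing cycles generate $H_3(X_g,\bZ)$, and there is a unique quadratic refinement $q$ with value $1$ on all of them. It is preserved by monodromy and by isomorphisms.
\end{proposition}

\begin{proof}
Let $U'\subset U$ be the open set where the surface $H_g=X_g\cap\{x_0=0\}$ is smooth. For $g\in U'$, the affine variety $X_g^\circ=X_g\setminus H_g$ is the zero set of a perturbation, by terms of lower weight, of the isolated quasi-homogeneous singularity $F_g|_{x_0=0}$. So it is identified with the Milnor fibre, up to the monodromy group of that singularity.

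We recall from \cite[Ch.~2]{AGV} that the Milnor lattice is generated by vanishing cycles $\delta$. Its Seifert form $L$ satisfies $L(v,v')-L(v',v)=\pm v\cdot v'$ and $L(\delta,\delta)=\pm1$. Hence $q^\circ(v)=L(v,v)\bmod2$ is a quadratic refinement with $q^\circ(\delta)=1$, and so it is invariant under the Picard--Lefschetz transformations. Therefore $q^\circ$ is well defined on $H_3(X_g^\circ,\bZ)$ and is locally constant on $U'$.

The map $H_3(X_g^\circ,\bZ)\to H_3(X_g,\bZ)$ is onto because $H^3(H_g,\bZ)=0$, and its kernel lies in the radical. To see that $q^\circ$ vanishes on the radical we may take $g=(0,x_0^6+x_1^6+x_2^6)$. Then the symmetry $\rho:z\mapsto\varepsilon z$ preserves $L$ and satisfies $1+\rho+\rho^2=0$ on the Milnor lattice, so Lemma~\ref{lem:rho} applies.

Thus $q^\circ$ descends to a form $q$. It is $\Gamma$-invariant, since $\pi_1(U')\to\pi_1(U)$ is onto. It therefore has value $1$ on all vanishing cycles, and this determines it. The isomorphisms $i_\gamma$ preserve $q$ because $\GL_3$ is connected.
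\end{proof}

\section{The sigma function of the universal family}\label{sec:sigma}

\subsection{Generalities on theta functions}
We refer to \cite{Ig} for the facts recalled here. Let $\alpha_i,\beta_i$ be a symplectic basis of $H_3(X_g,\bZ)\subset T$. The $\alpha_i$ form a complex basis of $T$. We write $u=\sum\zeta_i\alpha_i$ and $\beta_i=\sum\tau_{ij}\alpha_j$, with the sign of the form chosen so that $\operatorname{Im}\tau>0$. With $k_i=q(\alpha_i)$ and $k'_i=q(\beta_i)$ in $\{0,1\}$, put
\begin{equation}\label{eq:theta}
 \theta(u)=\sum_{\nu\in\bZ^{21}+k/2}\exp\bigl(\pi i\,{}^t\nu\tau\nu+2\pi i\,{}^t\nu(\zeta+k'/2)\bigr).
\end{equation}
The zero divisor of $\theta$ is $\Theta_{X_g}$. It does not depend on the basis, and in this way quadratic refinements correspond bijectively to symmetric theta divisors.

Let $\Pi$ be the determinant of $\alpha_1,\dots,\alpha_{21}$ with respect to a fixed basis of $T$. We define the \textbf{\emph{sigma function}} as
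\[
 \sigma(u;g)=\Delta(g)^{-1/8}\,\Pi(g)^{-1/2}\,\theta(u).
\]
It is a multivalued holomorphic function of $g\in U$. A change of symplectic basis multiplies $\Pi$ by the usual automorphy factor. So the theta transformation formula says:
\begin{equation}\label{eq:amb}
\text{two determinations of $\sigma$ differ by a factor }\kappa\,e^{G(u)},
\end{equation}
where $\kappa\neq0$ is locally constant in $g$, and $G$ is a quadratic form depending on $g$.

\subsection{Behaviour near a nodal threefold}
Let $g_0$ be a general point of $D$ and let $p$ be the node of $X_{g_0}$. Write $\ev_p\in T$ for evaluation at $p$, which is defined up to a scalar. The vanishing cycle $\delta$ is primitive, since its conjugates generate the lattice. So near $g_0$ we can choose the symplectic basis with $\alpha_1=\delta$.

\begin{lemma}\label{lem:node}
The vectors $\alpha_i\in T$ extend holomorphically to a neighbourhood of $g_0$. At $g_0$ they form a basis of $T$, and $\alpha_1$ is a non-zero multiple of $\ev_p$.
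\end{lemma}

\begin{proof}
The $\alpha_i$ are orthogonal to $\delta$, so they are represented by cycles outside a small ball around $p$. Hence their periods extend holomorphically.

Near $p$ write $F_g=y_1^2+\dots+y_4^2-t$. The integral over $\delta$ of $h\,dy/dF_g$ is $c\,h(p)\,t+O(t^2)$ with $c\neq0$. The period of $\omega_e$ is, up to sign, the $t$-derivative of such an integral, with $h$ a unit times $e$. This gives the last assertion.

Suppose that all $\alpha_i$ vanish on $e\in R_4$ at $g_0$. Then $e(p)=0$. Let $\widetilde\bP$ be the blow-up of $\bP$ at $p$, and let $\widetilde X$ be the strict transform of $X_{g_0}$, which is smooth. The form $\eta=e\,\Omega/F_{g_0}^2$ has order at least $1+3-4=0$ along the exceptional divisor. So its only pole on $\widetilde\bP$ is a double pole along $\widetilde X$. Thus $[\eta]\in F^3H^4(\widetilde\bP\setminus\widetilde X)$, and its residue lies in $F^2H^3(\widetilde X)=H^{2,1}(\widetilde X)$.

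The residue vanishes on $\alpha_2,\dots,\alpha_{21}$, which span a Lagrangian subspace of $H_3(\widetilde X,\bQ)=\delta^\perp/\delta$. By the bilinear relations it is zero. Then $[\eta]$ comes from $H^4(\widetilde\bP)$, which has type $(2,2)$, and so $[\eta]=0$. Consider the exact sequence
\[
 0\to\Omega^3(\log\widetilde X)\to\Omega^3(\widetilde X)\xrightarrow{\ d\ }\Omega^4(2\widetilde X)/\Omega^4(\widetilde X)\to0 .
\]
Its connecting map sends $\eta$ to its class in $\mathrm{Gr}_F^3$, which vanishes. So modulo simple poles $\eta$ is the differential of a global $3$-form with a simple pole. On $\bP$ this means that $e$ lies in the Jacobian ideal. Hence $e=0$.
\end{proof}

\begin{corollary}\label{cor:node}
For this basis, $\sigma$ is single-valued and holomorphic in a neighbourhood of $g_0$. At $g_0$ its second derivative in the direction $\ev_p$ is a constant multiple of $\sigma$.
\end{corollary}

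\begin{proof}
By the Picard--Lefschetz formula and the nilpotent orbit theorem, $\tau_{11}-\frac1{2\pi i}\log\Delta$ and the other entries of $\tau$ are holomorphic near $g_0$. By Lemma~\ref{lem:node}, $\Pi$ is a unit and the $\zeta_i$ are holomorphic.

Since $q(\delta)=1$, the index $\nu_1$ in \eqref{eq:theta} runs through $\bZ+\frac12$. The corresponding term of $\sigma$ is a unit times $\Delta^{\nu_1^2/2-1/8}$, and this exponent is a non-negative integer. At $g_0$ only the terms with $\nu_1=\pm\frac12$ survive. Hence $\partial^2\sigma/\partial\zeta_1^2=-\pi^2\sigma$ there.
\end{proof}

\subsection{The first Taylor coefficients}
Let $\sigma_{m,n}$ be the part of $\sigma$ of degree $m$ in $u'$ and degree $n$ in $u''$. Call $(m,n)$ \textbf{\emph{admissible}} if $7m'+5n'<45$ whenever $m'\le m$, $n'\le n$ and $m'+n'\le m+n-2$. All pairs with $m+n\le8$ are admissible, and so are $(3,6)$ and $(0,9)$.

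\begin{proposition}\label{prop:cov}
For admissible $(m,n)$, the coefficient $\sigma_{m,n}$ is an $\SL_3$-equivariant polynomial function on $\bA$ of weight $7m+5n-45$. Another determination of $\sigma$ multiplies all of these by one and the same constant.
\end{proposition}

\begin{proof}
We use induction on $m+n$. The pairs $(m',n')$ in the definition are admissible and have negative weight, so $\sigma_{m',n'}=0$. Hence the factor $e^{G}$ in \eqref{eq:amb} does not affect $\sigma_{m,n}$, and analytic continuation changes $\sigma_{m,n}$ only by a constant.

By Corollary~\ref{cor:node} this constant is $1$ for a meridian of $D$, and meridians generate $\pi_1(U)$. So $\sigma_{m,n}$ is single-valued on $U$. By the same corollary it extends over the general point of $D$, and then over $\bA$ by Hartogs' theorem.

For $s$ near $1$, transport the symplectic basis from $X_g$ to $X_{sg}$ by $i_s$. This leaves $\tau$ unchanged. By \eqref{eq:pull} it multiplies the two components of each $\alpha_i$ by $s^{-7}$ and $s^{-5}$. So $\Pi$ is multiplied by $s^{-7\cdot15-5\cdot6}=s^{-135}$, while $\Delta$ is multiplied by $s^{900}$. As $\frac{135}2-\frac{900}8=-45$, we obtain
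\[
 \sigma(u',u'';sg)=s^{-45}\,\sigma(s^7u',s^5u'';g).
\]
Thus $\sigma_{m,n}$ is homogeneous of the stated weight. Being holomorphic on $\bA$, it is a polynomial. The same argument for $\gamma\in\SL_3$ near the identity proves equivariance.
\end{proof}

A polynomial on $\bA$ of weight $0$ is constant, one of weight $4$ is linear in $a$, and one of weight $6$ is linear in $b$. There are none of weight $2$, or of odd or negative weight. Hence:

\begin{corollary}\label{cor:terms}
The function $\sigma$ has no terms of degree $\le6$ or of degree $8$. Its part of degree $7$ is $P_a=\sigma_{5,2}+\sigma_{7,0}$, where $\sigma_{5,2}$ does not depend on $g$ and $\sigma_{7,0}$ is linear in $a$. Moreover, $\sigma_{0,9}$ does not depend on $g$ and $\sigma_{3,6}$ is linear in $b$.
\end{corollary}

\subsection{The term of degree $7$}
Let $Z_a\subset\bP(1,1,1,2)$ be the scheme $3z^2+a=0$. It is a flat double cover of $\bP^2$ with dualizing sheaf $\cO(-1)$. The spaces of sections of $\cO(1),\cO(2),\cO(4)$ on $Z_a$ are $S_1,R_2,R_4$. This gives a multiplication $R_2\times R_2\to R_4$, depending on $a$.

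For $u\in T$ let $Q_a(u)$ be the form $(s,s')\mapsto u(ss')$ on $R_2$. Its restriction $Q(u')$ to $S_2$ is the catalecticant matrix of $u'$, which is generically invertible. We have
\begin{equation}\label{eq:det}
 \det Q_a(u)=-{}^tu''\operatorname{adj}Q(u')\,u''-\tfrac13u'(a)\det Q(u').
\end{equation}
The first summand is non-zero and has bidegree $(5,2)$.

\begin{proposition}\label{prop:det}
There is a constant $\kappa_0$ such that $P_a=\kappa_0\det Q_a$ for all $a$.
\end{proposition}

\begin{proof}
Compare the terms of degree $5$ in the differential equation of Corollary~\ref{cor:node}. This shows that the second derivative of $P_a$ in the direction $\ev_p$ vanishes for general $(g,p)\in I$, and hence for all $(g,p)\in I$. Given $a$ and $p\in Z_a$, one can solve \eqref{eq:sing} for $b$. So the derivative vanishes for all $p\in Z_a$.

Suppose that the quartic $a$ is smooth, so that $Z=Z_a$ is smooth. Evaluating the polarization of $P_a$ on $\ev_{p_1},\dots,\ev_{p_7}$ gives a symmetric section $\widetilde P$ of $\cO(4)^{\boxtimes7}$ on $Z^7$. It vanishes on the diagonals, and it determines $P_a$ because the $\ev_p$ span $T$. The section attached in this way to $\det Q_a$ is a multiple of $d^2$, where $d=\det(s_i(p_j))$ for a basis $s_1,\dots,s_7$ of $R_2$.

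A smooth curve $C\in|\cO_Z(2)|$ has genus $3$, and $\cO_C(4)$ has degree $16$. A general divisor of degree $7$ on $C$ lies in a base point free pencil with $2\cdot3-2+14=18$ simple branch points. On this pencil $\widetilde P$ induces a section of the norm of $\cO_C(4)$. The norm has degree $16$, and the section vanishes at all $18$ branch points. Hence $\widetilde P$ vanishes on $C^7$.

For general $p_1,\dots,p_6$, the divisor of $d(p_1,\dots,p_6,\cdot)$ is such a curve, and it passes through these six points. So $\widetilde P/d$ is regular in $p_7$. Its polar divisor is therefore a union of fibres of the projection forgetting $p_7$. By symmetry the same holds for all seven projections, so the polar divisor is empty.

Thus $\widetilde P/d$ is an alternating section of $\cO(2)^{\boxtimes7}$, that is, a multiple of $d$. So $P_a$ is a multiple of $\det Q_a$. The terms of bidegree $(5,2)$ show that the factor does not depend on $a$. The result for all $a$ follows by continuity.
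\end{proof}

\section{Two degenerations}\label{sec:deg}

\subsection{Generalities on limits}
Let $X_t$ be a family of smooth double Veronese cones over a punctured disc. After a base change its monodromy is unipotent. The limit mixed Hodge structure on $H_3(X_t,\bZ)$ then has weight filtration $W\subset W^\perp\subset H_3$. Here $W$ is a primitive isotropic sublattice, of weight $-4$, and $W^\perp$ consists of the invariant cycles. The quotient $W^\perp/W$ defines a principally polarized abelian variety $J_0$.

We use the following standard fact \cite[Ch.~11, 12]{PS}. Let $M$ be an open subset of the central fibre along which the family is smooth, or the Milnor fibre of an isolated critical point of $t$ at a smooth point of the total space. Then $H_3(M)\to H_3(X_t)$ is a morphism of mixed Hodge structures to the limit. It also preserves intersection numbers.

If $q$ vanishes on $W$, it descends to $W^\perp/W$. It then defines a theta function $\theta_0$ and a divisor $\Theta_0$ on $J_0$.

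When $a=0$, the automorphism $\rho:z\mapsto\varepsilon z$ acts on $S_4$ by $\varepsilon$ and on $zS_2$ by $\varepsilon^2$. So the bigrading of functions on $T$ comes from the eigenspaces of $\rho$. If $a=0$ along the whole family, $\rho$ defines a bigrading for $J_0$ in the same way.

\begin{lemma}\label{lem:limit}
Suppose that $q$ vanishes on $W$. For small $t\neq0$ the following hold.
\begin{enumerate}
\item $\mult_0\Theta_{X_t}\le\mult_0\Theta_0$.
\item Suppose that $a=0$ along the family. If the leading form of $\theta_0$ has a non-zero component of admissible bidegree $(m,n)$, then $\sigma_{m,n}\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the symplectic basis so that $\alpha_1,\dots,\alpha_r$ span $W$, and let $t\to0$ along a ray. The imaginary part of the upper left $r\times r$ block of $\tau$ tends to infinity. The other entries converge, and the lower right block tends to a period matrix of $J_0$. Since $k_1=\dots=k_r=0$, the series \eqref{eq:theta} converges locally uniformly in $\zeta$ to $\theta_0(\zeta_{r+1},\dots,\zeta_{21})$. This gives 1.

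In case 2, each $\rho\alpha_i$ lies in $W^\perp$. So it is a fixed integral combination of the $\alpha_j$ and of the $\beta_j$ with $j>r$. Hence the matrix of $\rho$ in the coordinates $\zeta$ converges, and its limit induces $\rho$ on the tangent space of $J_0$. The projections on the eigenspaces converge too. So the bihomogeneous components of $\theta$ converge to the pull-backs of those of $\theta_0$.
\end{proof}

\subsection{Three cubic threefolds}
We first describe the local model. Let $M$ be the Milnor fibre of
\[
 \varphi=z^3+\xi^3+\eta^4-w^2 .
\]
We recall some results of \cite{St}. The mixed Hodge structure of $M$ is that of the affine variety $\varphi=1$. The forms $z^h\xi^i\eta^j\,dz\,d\xi\,d\eta\,dw/d\varphi$ with $h,i\le1$ and $j\le2$ give a basis of $H^3(M,\bC)$. Those of integral weight span the part with monodromy eigenvalue $1$, which is dual to the radical of $H_3(M)$. The radical has Hodge weight $-4$. Here the forms of integral weight are given by $z\eta$ and $\xi\eta$. So $H_3(M)$ has rank $12$, and its radical has rank $2$.

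Substitute $w=\eta^2+v$. This identifies $\varphi=1$ with the part $y\ne0$ of the smooth cubic threefold
\[
 V:\quad z^3+\xi^3=2v\eta^2+v^2y+y^3 .
\]
The surface $V\cap\{y=0\}$ is the union of an open copy of $\bC^2$, where $\eta\neq0$, and a curve. So its third cohomology group vanishes, and $H_3(M,\bZ)\to H_3(V,\bZ)$ is onto. Hence
\begin{equation}\label{eq:cubic}
 H_3(M,\bZ)/\rad\ \cong\ H_3(V,\bZ)
\end{equation}
as polarized Hodge structures with an action of $\rho$.

\begin{proposition}\label{prop:nine}
The coefficient $\sigma_{0,9}$ is non-zero, and the linear map $b\mapsto\sigma_{3,6}$ is injective.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{The family.} We use a sextic with three $E_6$-points which is not of torus type; compare \cite{Dg}. Put $y_0=x_1x_2$, $y_1=x_0x_2$, $y_2=x_0x_1$, and for a general constant $\lambda$ put
\[
 b_0=(y_0+y_1)^3+(y_1+y_2)^3+(y_2+\varepsilon y_0)^3-y_0^3-y_1^3-y_2^3+\lambda y_0y_1y_2 .
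\]
Let $p_0,p_1,p_2$ be the coordinate points. At $p_0$ the functions $y_1,y_2$ are local coordinates and $y_0=y_1y_2$. The cubic term of $b_0$ is $(y_1+y_2)^3$, and for general $\lambda$ the quartic term is not divisible by $y_1+y_2$. So $p_0$ is an $E_6$-point. The same holds at $p_1$ and $p_2$, with tangents $y_2+\varepsilon y_0$ and $y_0+y_1$.

A conic $c=\sum c_iy_i$ through the three points has the same tangent as $b_0$ at $p_0$, $p_1$, $p_2$ when, respectively,
\begin{equation}\label{eq:tang}
 c_1-c_2=0,\qquad c_0-\varepsilon c_2=0,\qquad c_0-c_1=0 .
\end{equation}
These three linear forms are independent.

Let $X_t$ be given by $g=(0,b_0+tb_1)$, with $b_1$ general. Near $p_i$, divide the equation by $b_1$, rescale $z$ and $w$ by roots of $b_1$, and choose coordinates with $b_0/b_1=\xi^3+\eta^4$. The equation becomes $\varphi+t=0$. So we obtain a $\rho$-equivariant map
\[
 j:H_3(M,\bZ)^{\oplus3}\to H_3(X_t,\bZ).
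\]

\textbf{Step 2.} \emph{The map $j$ is injective.} Its kernel is a $\rho$-stable sublattice of the sum of the three radicals. In the complexified radical at $p_i$, let $\gamma_i$ be the eigenvector of $\rho$ which pairs non-trivially with the form given by $z\eta$. The other eigenvector is $\bar\gamma_i$. So it suffices to show that the $j(\gamma_i)$ are linearly independent.

By homogeneity, the periods of $\Res\,\bigl(z\xi^k\eta^l\,dz\,d\xi\,d\eta\,dw/(\varphi+t)^2\bigr)$ over cycles of $M$ are constant multiples of $t^{k/3+(l-1)/4}$. The exponent is zero for $(k,l)=(0,1)$, and positive for all other $(k,l)\neq(0,0)$.

Let $c$ be a conic through the three points. Near $p_i$ the form $\omega_{zc}$ is a series in these residues without the term $(0,0)$. So its period over $\gamma_i$ tends to a fixed non-zero multiple of $\partial c/\partial\eta$ at $p_i$. Up to a non-zero factor, this is the corresponding linear form in \eqref{eq:tang}. Independence follows.

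\textbf{Step 3.} \emph{The limit.} By Step 2, $W$ has rank at least $6$. By \eqref{eq:cubic}, $W^\perp/W$ contains the unimodular lattice $H_3(V,\bZ)^{\oplus3}$ of rank $30$. Since $30+2\cdot6=42$, both are equalities. So $J_0\cong J(V)^3$, compatibly with $\rho$.

The automorphism $\rho$ preserves $q$ and satisfies $1+\rho+\rho^2=0$ on $H_3(X_t,\bZ)$. By Lemma~\ref{lem:rho}, $q$ vanishes on $W$, and $\Theta_0$ is the only $\rho$-invariant symmetric theta divisor on $J_0$.

By \cite{Be82}, a theta divisor of $J(V)$ has a unique singular point. This is a triple point, with projectivized tangent cone isomorphic to $V$. The translate which is singular at the origin is symmetric and $\rho$-invariant. So $\theta_0$ is, up to a factor $\kappa e^G$, the product of three copies of its theta function.

On the tangent space of $J(V)$ the eigenspaces of $\rho$ have dimensions $4$ and $1$. A smooth cubic stable under such a transformation has the form $f+\ell^3$, where $f$ is a cubic on the first eigenspace and $\ell$ is a coordinate on the second. The leading form of $\theta_0$ is therefore $\prod_{i=1}^3(f_i+\ell_i^3)$, in three disjoint sets of variables. Its components of bidegrees $(9,0),(6,3),(3,6),(0,9)$ are all non-zero.

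Lemma~\ref{lem:limit} now shows that $\sigma_{0,9}$ and $\sigma_{3,6}$ are non-zero. The latter is an equivariant linear map on the irreducible representation $S_6$, so it is injective.
\end{proof}

\subsection{A curve of genus $19$}
Put $B=zx_0+x_1^3+x_2^3$. Let $A(x,z)$ be a general form of degree $6$ which is invariant under $\rho':x_1\mapsto\varepsilon x_1$. Such forms have no base points on $\bP(1,1,1,2)$, and the surface $B=0$ is smooth away from the vertex. So
\[
 C=\{A=B=0\}
\]
is a smooth connected curve. Its canonical bundle is $\cO(4)$, of degree $36$, so its genus is $19$.

\begin{lemma}\label{lem:BN}
A line bundle of degree $18$ on $C$ has at most $8$ independent sections.
\end{lemma}

\begin{proof}
The projection $C\to\bP^2$ is birational onto its image. Four distinct points of $\bP^2$ impose independent conditions on quartics, and quartics give canonical sections. By Riemann--Roch, $C$ has no pencil of degree $\le4$.

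A line bundle of degree $18$ with at least $9$ sections maps $C$ onto a non-degenerate curve in $\bP^r$ with $r\ge8$. The map is not birational, since Castelnuovo's bound would give genus at most $13$ \cite[Ch.~III, \S2]{ACGH}. So it has degree $2$, onto a curve of degree at most $9$. That curve is rational or elliptic, which yields a pencil of degree $\le4$ on $C$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:seven}
The constant $\kappa_0$ is non-zero.
\end{proposition}

\begin{proof}
Consider the family
\[
 X_t:\quad tw^2+wB+A=0 .
\]
For $t\neq0$ it can be brought into normal form. The central fibre is smooth away from $o=(0:0:0:0:1)$.

\textbf{Step 1.} \emph{The vanishing homology.} Near $o$ the family is the quotient of $B+A=-t$ in $\bC^4$ by $\mu_3$, which acts freely outside the origin. The function $B+A$ is semi-quasi-homogeneous with principal part $B$, so its Milnor number is $4$. Hence $X_t$ is smooth for small $t\neq0$.

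Let $N\subset X_t$ be the quotient of the Milnor fibre. Its Euler number is $(1-4)/3=-1$, so $H_3(N,\bQ)$ has dimension $2$. On this space $1+\rho'+\rho'^2=0$, because the same holds on the Milnor lattice of $B$.

The complement of $N$ is homotopy equivalent to $X_0\setminus\{o\}$. Let $K\subset H_3(X_t,\bZ)$ be the image of $H_3(X_0\setminus\{o\},\bZ)$. By duality, $K^\perp\otimes\bQ$ is the image of $H_3(N,\bQ)$. In particular $K$ has rank at least $40$.

\textbf{Step 2.} \emph{The limit.} Let $Y$ be the blow-up of $\bP(1,1,1,2)$ at the vertex and along $C$. It is smooth, $H_3(Y,\bZ)$ has rank $38$, and $J(Y)\cong J(C)$ as principally polarized abelian varieties \cite{CG}.

Projection from $o$ identifies $X_0\setminus\{o\}$ with $Y\setminus Y_\infty$. Here $Y_\infty$ is the union of the exceptional plane and the strict transform of $B=0$. It consists of two open copies of $\bC^2$ and a curve: one copy is the part $x_0\ne0$ of $B=0$, the other is the exceptional plane minus a line. So $H^3(Y_\infty,\bZ)=0$, and $H_3(Y\setminus Y_\infty,\bZ)\to H_3(Y,\bZ)$ is onto. Its kernel is the radical and has weights $\le-4$.

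It follows that $K/\rad K\cong H_3(Y,\bZ)$ and that $\rad K\subset W$. By Step 1, $\rad K$ has rank at least $2$. On the other hand $K$ consists of invariant cycles, so $W\subset K^\perp$, which has rank at most $2$. Therefore $W=K^\perp$ has rank $2$. The unimodular lattice $K/\rad K$ is then all of $W^\perp/W$, and $J_0\cong J(C)$.

\textbf{Step 3.} \emph{The multiplicity.} The automorphism $\rho'$ preserves $q$, and by Steps 1 and 2 it satisfies $1+\rho'+\rho'^2=0$ on $W$. By Lemma~\ref{lem:rho}, $q$ vanishes on $W$.

By Riemann's singularity theorem \cite[Ch.~VI]{ACGH}, $\mult_0\Theta_0$ is the number of independent sections of a line bundle of degree $18$ on $C$. Lemmas~\ref{lem:BN} and \ref{lem:limit} give $\mult_0\Theta_{X_t}\le8$. By Corollary~\ref{cor:terms}, the only possible term of degree $\le8$ is $P_a$. So $\kappa_0\neq0$.
\end{proof}

Combining this with Corollary~\ref{cor:terms}, Proposition~\ref{prop:det} and \eqref{eq:det}, we obtain:

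\begin{theorem}\label{thm:cone}
For every $g=(a,b)\in U$, the divisor $\Theta_{X_g}$ has multiplicity $7$ at the origin, with tangent cone $\det Q_a=0$.
\end{theorem}

\section{The period map}

\subsection{Recovering the quartic}
In the next statement the quartics are arbitrary. They may be singular, non-reduced or zero.

\begin{proposition}\label{prop:quartic}
Let $\phi$ be a linear automorphism of $T$ which maps $\{\det Q_a=0\}$ onto $\{\det Q_{a'}=0\}$. Then there are $\gamma\in\GL_3$ and $\lambda\in\bC^*$ such that
\[
 ({}^t\phi\,e)(x,z)=e(\gamma x,\lambda z)\quad\text{for all }e\in R_4,\qquad a'\circ\gamma=\lambda^2a .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{The dual variety.} The ring $\bC[x,z]/(3z^2+a)$ is free over $\bC[x]$. An element $s=c+\lambda z$ of $R_2$ is a zero divisor only if $3c^2+\lambda^2a=0$, which happens for at most two points of $\bP(R_2)=\bP^6$. The subspace $(sR_2)^\perp\subset T$ has dimension at most $15$ for these points and dimension $14$ for all others.

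The union of these subspaces is the hypersurface $\det Q_a=0$, which has dimension $20=6+14$. So the hypersurface is irreducible, and at its general point $u$ the kernel of $Q_a(u)$ is spanned by a general $s$. Differentiating the relation $u(sR_2)=0$ shows that the tangent hyperplane at $u$ is given by $s^2$.

The dual variety is therefore the closure $K_a\subset\bP(R_4)$ of the set of squares. Consequently ${}^t\phi(K_{a'})=K_a$.

\textbf{Step 2.} \emph{Extracting a square root.} The squaring map $\bP^6\dashrightarrow K_a$ is birational. Indeed, if $s^2=s'^2$ and $s'\ne\pm s$, then $s$ lies in the span of the zero divisors.

If $a\neq0$, the squaring map is a finite morphism, so it is the normalization of $K_a$. If $a=0$, it is $c+\lambda z\mapsto c^2+2\lambda zc$. Its base scheme is then the reduced point $z$, and the normalization of $K_0$ is the blow-up of $\bP^6$ at that point.

An isomorphism between two such normalizations comes from a projective transformation. So there is a linear automorphism $\psi$ of $R_2$ with
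\[
 {}^t\phi(s^2)=\psi(s)^2 .
\]
Here the square on the left is taken for $a'$, and the one on the right for $a$.

\textbf{Step 3.} \emph{Identifying $\psi$.} The kernel of $\Sym^2R_2\to R_4$ is spanned by the six quadrics of the Veronese cone and by one further quadric, corresponding to $3z^2+a$. These cut out $Z_a\subset\bP(R_2^*)$ as a scheme. So $\psi$ induces an isomorphism $Z_a\to Z_{a'}$.

This isomorphism preserves the dual $\cO(1)$ of the dualizing sheaf, and hence acts on $S_1$ by a matrix $\gamma$. After rescaling $\gamma$ we have $\psi(c)=c\circ\gamma$ for all $c\in S_2$.

Write $\psi(z)=\lambda z+c_0$, where $\lambda\neq0$. Then $3(\lambda z+c_0)^2+a'\circ\gamma$ vanishes on $Z_a$. This forces $c_0=0$ and $a'\circ\gamma=\lambda^2a$. Since products span $R_4$, the formula for ${}^t\phi$ follows.
\end{proof}

\subsection{Global Torelli}

\begin{theorem}\label{thm:torelli}
Let $g,g'\in U$, and let $\phi:J(X_g)\to J(X_{g'})$ be an isomorphism of abelian varieties which carries $\Theta_{X_g}$ to $\Theta_{X_{g'}}$. Then $\phi$ is induced by a unique isomorphism $X_g\to X_{g'}$.
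\end{theorem}

\begin{proof}
Write $g=(a,b)$ and $g'=(a',b')$, and view $\phi$ as an automorphism of $T$. By Theorem~\ref{thm:cone}, Proposition~\ref{prop:quartic} applies. Replace $g'$ by $g'\circ\gamma$ and compose $\phi$ with the map induced by $i_\gamma^{-1}$. In view of \eqref{eq:pull}, we may then assume that
\[
 \phi(u',u'')=(\mu u',\mu\lambda u''),\qquad a'=\lambda^2a
\]
for some $\mu,\lambda\in\bC^*$.

The map $\phi$ takes symplectic bases to symplectic bases and preserves $q$. So by \eqref{eq:amb} we have $\sigma(\phi u;g')=\kappa\,e^{G(u)}\sigma(u;g)$. By Proposition~\ref{prop:cov}, after adjusting $\kappa$,
\[
 \mu^{m+n}\lambda^n\,\sigma_{m,n}(g')=\kappa\,\sigma_{m,n}(g)\qquad\text{for all admissible }(m,n).
\]
The coefficients $\sigma_{5,2}$ and $\sigma_{0,9}$ do not depend on $g$. They are non-zero by Propositions~\ref{prop:seven} and \ref{prop:nine}. Hence
\[
 \kappa=\mu^7\lambda^2=\mu^9\lambda^9 .
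\]
The coefficient $\sigma_{3,6}$ is linear and injective in $b$. It gives $\mu^9\lambda^6b'=\mu^9\lambda^9b$, that is, $b'=\lambda^3b$.

Since $\mu^2=\lambda^{-7}$, there is a square root $s$ of $\lambda$ with $\mu=s^{-7}$. Then $g'=sg$ and $\phi(u',u'')=(s^{-7}u',s^{-5}u'')$. By \eqref{eq:pull}, this is the map induced by $i_{s^{-1}}:X_g\to X_{g'}$.

For uniqueness, suppose that an automorphism $i_\gamma$ acts trivially on $R_4$. By \eqref{eq:pull}, $\gamma$ acts on $S_4$ by a scalar, so it is a scalar $s$. Then $s^7=s^5=1$, and so $s=1$.
\end{proof}

\begin{corollary}\label{cor:period}
The period map $U/\GL_3\to\Gamma\backslash\mathfrak H_{21}$ is injective. This remains true if $\Gamma$ is replaced by the full stabilizer of $q$ in $\mathrm{Sp}_{42}(\bZ)$. Moreover, $\operatorname{Aut}X=\operatorname{Aut}(J(X),\Theta_X)$ for every smooth double Veronese cone $X$.
\end{corollary}

\begin{proof}
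Two threefolds with the same period point are related by a Hodge isometry which preserves $q$. Such an isometry is the same thing as an isomorphism $\phi$ as in Theorem~\ref{thm:torelli}. The last assertion is the case $g=g'$ of the theorem.
\end{proof}

\begin{remark}\label{rmk:ppav}
Suppose only that $J(X')\cong J(X)$ as principally polarized abelian varieties. Then $\Theta_{X'}$ corresponds to the translate of $\Theta_X$ by a $2$-torsion point $\xi$. By Theorem~\ref{thm:cone}, $\Theta_X$ has multiplicity $7$ at $\xi$, and by Theorem~\ref{thm:torelli}, $\xi$ determines $X'$. So the class of the polarization suffices to determine $X$ whenever the origin is the only $2$-torsion point of multiplicity $7$ on $\Theta_X$. We do not know whether this holds for every $X$.
\end{remark}

\end{document}
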